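\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A spectral gap for tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tropicalization of an irreducible variety satisfies the Gaussian Poincar\'e inequality, at large scales, with the same constant as Euclidean space. This is a sharp quantitative form of connectivity through codimension~1. It holds over every complete or algebraically closed valued field, and it implies a Liouville theorem and a connectivity theorem for complements of convex sets.
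\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field with a real valuation, possibly trivial, and let $X \subset \GG_m^n$ be a closed subvariety of dimension $d \geq 1$. Then $\Trop(X)$ carries the structure of a rational polyhedral complex of pure dimension $d$, with a positive multiplicity $m(P)$ on each facet $P$. We refer to its faces of codimension~1 as ridges. Cartwright and Payne \cite{CP12} proved that, when $X$ is irreducible and $K$ is as in Theorem~\ref{thm:main} below, any two facets are joined by a path that crosses only ridges. This leaves open how narrow the passage between two large parts of $\Trop(X)$ can be. We answer this question in terms of the Poincar\'e constant.

Fix any inner product on $\RR^n$. Write $N_P$ for the lattice of integer vectors tangent to $P$, and put
\[
w(P) = m(P) \covol(N_P).
\]
Let $\mu$ be the measure on $\Trop(X)$ that is $w(P)$ times Euclidean volume on each facet $P$, and let $\gamma_R$ be the probability measure proportional to $e^{-|x|^2/2R^2} \mu$. A \emph{Sobolev function} is a function that is of class $H^1$ on the bounded parts of each facet, and whose traces from the facets around any ridge agree. No condition is imposed along faces of higher codimension. The \emph{Poincar\'e constant} $C(R)$ is the least number in $[0,\infty]$ such that
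\[
\Var_{\gamma_R}(f) \leq C(R) \int |\nabla f|^2 \, d\gamma_R
\]
for all Sobolev functions $f$ in $L^2(\gamma_R)$. None of this depends on the polyhedral structure.

If a complex is not connected through codimension~1, then it has a nonconstant Sobolev function with zero gradient, and $C(R) = \infty$. A bottleneck makes $C(R)$ large. For a linear space, the classical Gaussian Poincar\'e inequality says that $C(R) = R^2$.

\begin{thm} \label{thm:main}
Let $X$ be an irreducible variety over a field $K$ that is complete, algebraically closed, or real closed with a convex valuation ring. Then
\[
\lim_{R \to \infty} C(R)/R^2 = 1.
\]
If the valuation is trivial, then $C(R) = R^2$ for every $R$.
\end{thm}

\noindent The constant does not depend on the degree, dimension, codimension, or singularities of $X$, nor on the characteristic or the inner product.

To see what this means for paths, take the trivial valuation and two subsets $S$ and $S'$ of $\Trop(X)$. Let $D$ be the infimum of the lengths of paths from $S$ to $S'$ that cross only ridges. Applying the theorem to the distance from $S$ along such paths, truncated at $D$, gives
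\[
D^2 \leq \gamma_1(S)^{-1} + \gamma_1(S')^{-1}.
\]
For comparison, a typical point lies at distance about $\sqrt d$ from the origin.

In the next three theorems, $X$ and $K$ are as in Theorem~\ref{thm:main}. When the valuation is trivial, the \emph{link} of $\Trop(X)$ is its intersection with the unit sphere, with weights and Sobolev functions defined as above.

\begin{thm} \label{thm:link}
If the valuation is trivial and $d \geq 2$, then $0$ is a simple eigenvalue of the Laplacian on the link of $\Trop(X)$, and the next eigenvalue is $d-1$, as for the round sphere $S^{d-1}$.
\end{thm}

\noindent The balancing condition says that the link is a singular minimal submanifold of the sphere. Theorem~\ref{thm:link} is therefore a tropical analogue, in every codimension, of Yau's conjecture on the first eigenvalue of embedded minimal hypersurfaces \cite[Problem~100]{Yau82}.

A Sobolev function $f$ is \emph{harmonic} if $\int \langle \nabla f, \nabla \varphi \rangle \, d\mu = 0$ for all compactly supported Sobolev functions $\varphi$. Linear functions are harmonic, so the range of exponents in the following theorem cannot be enlarged.

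\begin{thm} \label{thm:liouville}
If $f$ is harmonic on $\Trop(X)$ and $|f(x)| = O(1 + |x|^\alpha)$ for some $0 \leq \alpha < 1$, then $f$ is constant.
\end{thm}

Because the constant in Theorem~\ref{thm:main} is exact, its proof also has consequences that involve neither weights nor metrics. Fix a polyhedral structure $\Sigma$ on $\Trop(X)$ whose recession cones form a pointed fan $\Delta$. The cells of a large enough hyperplane arrangement give such a structure. Call a facet $P$ \emph{thick} if its recession cone $\rec(P)$ has dimension $d$, and \emph{thin} otherwise. An open subset of $\Trop(X)$ is connected through codimension~1 if it is connected after the faces of codimension at least~2 are removed.

\begin{thm} \label{thm:convex}
Assume that $d \geq 2$.
\begin{enumerate}
\item If a linear function $\ell$ takes both signs on the recession cone of some thick facet, then $\Trop(X) \cap \{\ell > c\}$ is connected through codimension~1 for every $c \in \RR$. The hypothesis holds unless $\ell$ vanishes on a $(d-1)$-dimensional cone of $\Delta$.
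\item Let $B \subset \RR^n$ be a nonempty closed convex set with lineality space $W$. If the image of $\Trop(X)$ in $\RR^n/W$ has dimension at least~2, then $\Trop(X) \setminus B$ is connected through codimension~1.
\end{enumerate}
\end{thm}

\noindent The hypothesis in (2) is needed, since if the image is a curve then a translate of $W$ disconnects $\Trop(X)$.

\bigskip

Earlier refinements of \cite{CP12} are combinatorial. Maclagan and Yu \cite{MY22} showed in characteristic zero that connectivity survives the removal of $d-1$ pointed facets. This was extended to all characteristics in \cite{GHM21}, and Lee \cite{Lee26} proved the analogous statement for uniquely balanced complexes. For half-spaces in general position, Theorem~\ref{thm:convex}(1) can also be deduced from the tropical Bertini theorem of \cite{MY22,GHM21}. Under smoothness hypotheses, the higher homology of such sections is studied in \cite{AB14,HSWW26}.

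The main algebraic input to our proof is the Hodge index theorem. The idea of reading inequalities of this type as eigenvalue bounds goes back to Hilbert's work on Minkowski's inequalities, and was developed for singular convex bodies by Shenfeld and van Handel \cite{SvH19,SvH22}. Indeed, for generic complete intersections, Theorem~\ref{thm:link} is a form of the Alexandrov--Fenchel inequality. The closest tropical result is due to Babaee and Huh \cite[Section~5]{BH17}, who showed that the tropical Laplacian of an irreducible complex surface, a finite matrix, has exactly one negative eigenvalue. The case $d = 2$ of Theorem~\ref{thm:link} is an analytic form of their statement. What we add is the Euclidean inequality for arbitrary irreducible varieties of any dimension, for functions that may jump in codimension~2, and for nontrivial valuations.

The first example below shows that Theorem~\ref{thm:main} detects reducibility that no condition on the support can detect. The second shows why a limit is needed when the valuation is nontrivial.

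\begin{ex} \label{ex:planes}
Let $L_{ij} \subset \RR^4$ be the plane spanned by $e_i$ and $e_j$. The union of $L_{12}$, $L_{23}$, $L_{34}$, and $L_{14}$ is the tropicalization of the irreducible complex surface
\[
1 + x_1 + x_3 + 2x_1x_3 = 1 + x_2 + x_4 + 2x_2x_4 = 0.
\]
Now give $L_{12}$ and $L_{34}$ multiplicity~2, and the other two planes multiplicity~1. The result is the tropicalization of a union of six translated subtori. With respect to $\gamma_1$, the function $f = |x_1| + |x_2| - |x_3| - |x_4|$ has variance $2 + 4/(3\pi)$, whereas $|\nabla f|^2 = 2$. Hence no multiple of this weighted fan comes from a variety as in Theorem~\ref{thm:main}.
\end{ex}

\begin{ex} \label{ex:conic}
Over $\CC(\!(t)\!)$, consider the irreducible conic $(x_1 - 1)(x_1 - t) + t^N x_2 = 0$. In the open ball of radius $N-1$, its tropicalization consists of two parallel lines that do not depend on $N$. A function that equals $0$ on one line and $1$ on the other, cut off near the boundary of the ball, shows that $C(1) \to \infty$ as $N \to \infty$.
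\end{ex}

\section{Proof of the Poincar\'e inequality}

The proof has three steps. We first express limits of intersection numbers as Gaussian integrals, so that the Hodge index theorem becomes an inequality on the recession fan. The recession fan is too coarse for our purposes, because it identifies parallel facets on which a function may take unrelated values. In the second step we separate these facets by adding coordinates to $X$, and obtain the Poincar\'e inequality on a finer cone complex $\Sigma_\infty$. Finally, we show that $\Sigma_\infty$ governs $\Trop(X)$ at large scales.

We may assume that $K$ is algebraically closed, complete, and nontrivially valued. Indeed, by the proof of \cite[Proposition~4]{CP12}, the valuation extends uniquely to $\overline K$. The components of $X_{\overline K}$ are therefore conjugate under automorphisms that preserve the valuation, so they have the same weighted tropicalization. Passing to one of them divides $\mu$ by a constant, and further extension of the field changes nothing. We use the ordinary connectedness of tropicalizations of irreducible varieties over $K$, which follows from the connectedness of their analytifications.

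Put $G(x) = e^{-|x|^2/2}$. Integrals over a weighted complex are taken with respect to its measure $\mu$. For a ridge $F$ of a facet $P$, let $\nu_{P/F}$ be the inward unit normal. The component orthogonal to $F$ of an inward generator of $N_P/N_F$ is $\nu_{P/F}$ times $\covol(N_P)/\covol(N_F)$. So the balancing condition reads
\begin{equation} \label{eq:balance}
\sum_{P \supset F} w(P) \, \nu_{P/F} = 0.
\end{equation}

We record two consequences. Let $V$ be a Lipschitz vector field on $\RR^n$, and let $u$ be locally of class $W^{1,1}$ on each facet, with matching traces on ridges. If $uV$ has compact support, or decays fast enough, then the boundary terms in the divergence theorem cancel, and
\begin{equation} \label{eq:div}
\int \big( u \dv V + \langle \nabla u, V \rangle \big) = 0.
\end{equation}
Here $\nabla$ and $\dv$ are taken along the facets. Next, for a linear map $p \colon \RR^n \to \RR^d$, the sum
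\begin{equation} \label{eq:degree}
\sum_{P \,:\, b \in p(P)} w(P) \, \big| \det (p|_P) \big|
\end{equation}
is the same for all generic $b \in \RR^d$. Indeed, when $b$ crosses the image of a ridge, the jump is a linear function of the left side of \eqref{eq:balance}. In particular, if $p$ is injective on some facet, then $p(\Trop(X)) = \RR^d$, and hence the cones $p(\rec(P))$ with $P$ thick cover $\RR^d$.

By a \emph{conewise linear function} we mean a continuous function that is linear, with rational slopes, on the cones of some rational fan. If $\Psi$ is a balanced fan with rational multiplicities, possibly negative, and $f$ is conewise linear, then the corner locus $f \cdot \Psi$ is a balanced fan of dimension one less \cite{AR10}. Its weights are
\[
w(\tau) = \sum_{\sigma \supset \tau} w(\sigma) \, \langle \nabla f|_\sigma, \nu_{\sigma/\tau} \rangle.
\]
Iterated corner loci are symmetric and multilinear in the functions.

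\begin{lem} \label{lem:corner}
For $\Psi$ and $f$ as above,
\[
\int_{f \cdot \Psi} G = \int_\Psi f G
\qquad \text{and} \qquad
\int_{f \cdot f \cdot \Psi} G = \int_\Psi \big( f^2 - |\nabla f|^2 \big) G.
\]
\end{lem}

\begin{proof}
On each maximal cone we have $\langle \nabla f, x \rangle = f$, so
\[
\dv(G \nabla f) = -fG \qquad \text{and} \qquad \dv(fG \nabla f) = \big( |\nabla f|^2 - f^2 \big) G.
\]
Integrating the first identity over each cone and summing gives the first formula. In the same way, the second identity gives $\int_\Psi (f^2 - |\nabla f|^2) G = \int_{f \cdot \Psi} fG$. Now apply the first formula to $f \cdot \Psi$.
\end{proof}

The next lemma is a Crofton formula, obtained by approximating the ball by zonotopes. See \cite{Kal26} for a related kinematic formula for two-dimensional fans.

\begin{lem} \label{lem:crofton}
There are convex conewise linear functions $h_1, h_2, \ldots$ on $\RR^n$ such that, for every balanced fan $\Psi$ of dimension $k$,
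\[
\lim_{j \to \infty} \deg (h_j^k \cdot \Psi) = c_k \int_\Psi G.
\]
The constant $c_k$ is positive and depends only on $k$ and $n$.
\end{lem}

\begin{proof}
For $k = 0$ take $c_0 = 1$. For $k \geq 1$ and a linear map $p = (\ell_1, \ldots, \ell_k) \colon \RR^n \to \RR^k$, put
\[
\Theta(p) = \sum_\sigma w(\sigma) \, \big| \det(p|_\sigma) \big| \, \gamma^{(k)}(p(\sigma)).
\]
The sum is over the maximal cones of $\Psi$, and $\gamma^{(k)}$ is the standard Gaussian measure on $\RR^k$. The function $\Theta$ is continuous, and $\Theta(p)$ is the average over $b$ of the sum \eqref{eq:degree} for $\Psi$. If $p$ is rational, that sum is the multiplicity of $p_* \Psi$. Writing $\ell^+ = \max(\ell, 0)$, the projection formula \cite{AR10} then gives $\Theta(p) = \deg(\ell_1^+ \cdots \ell_k^+ \cdot \Psi)$.

Let $\lambda$ be the uniform probability measure on linear functions of norm~1. Choose probability measures $\lambda_j$ converging weakly to $\lambda$, each giving rational mass to finitely many rational linear functions of norm at most~2. Put $h_j = \int \ell^+ \, d\lambda_j(\ell)$. By multilinearity,
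\[
\deg(h_j^k \cdot \Psi) = \int \Theta \, d\lambda_j^{\otimes k} \longrightarrow \int \Theta \, d\lambda^{\otimes k}.
\]
The measure $\lambda^{\otimes k}$ is invariant under the orthogonal group of $\spn(\sigma)$. Averaging over this group replaces $\gamma^{(k)}(p(\sigma))$ by the solid angle $(2\pi)^{-k/2} \int_\sigma G \, dx$ of $\sigma$. The remaining factor $\int |\det(p|_\sigma)| \, d\lambda^{\otimes k}$ is positive and depends only on $k$ and $n$.
\end{proof}

Let $\Phi$ be the recession cycle of $\Trop(X)$. It is the balanced fan obtained by adding up the cones $\rec(P)$, with multiplicities $m(P)$, over the thick facets $P$.

\begin{prop} \label{prop:hodge}
If $d \geq 2$, there is a constant $\kappa$, depending only on $d$ and $n$, such that every conewise linear function $f$ on $\Phi$ satisfies
\begin{equation} \label{eq:hodge}
\int_\Phi \big( f^2 - |\nabla f|^2 \big) G \cdot \int_\Phi G \ \leq \ \kappa \Big( \int_\Phi fG \Big)^2.
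\end{equation}
\end{prop}

\begin{proof}
Conewise linear functions $f_1, \ldots, f_d$ on $\RR^n$ define $\mathbb Q$-Cartier divisors $D_{f_i}$ on a suitable projective toric variety, with convex functions giving nef divisors. If $\overline X$ is the closure of $X$, then
\[
(D_{f_1} \cdots D_{f_d} \cdot \overline X) = \deg(f_1 \cdots f_d \cdot \Phi).
\]
To recall why, reduce by multilinearity to the case where the $f_i$ come from lattice polytopes. The left side counts the common zeros on $X$ of general Laurent polynomials with these Newton polytopes. By \cite[Section~5]{OP13}, this count is the degree of the stable intersection of $\Trop(X)$ with the corresponding tropical hypersurfaces. That degree depends only on the recession cycles \cite{AHR16}.

Since $\overline X$ is irreducible, the Hodge index inequality
\[
(D^2 \cdot H^{d-2} \cdot \overline X)(H^d \cdot \overline X) \leq (D \cdot H^{d-1} \cdot \overline X)^2
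\]
holds for nef $D$ and $H$, in any characteristic \cite[Section~1.6]{Laz04}. The difference of the two sides is unchanged when a multiple of $H$ is added to $D$. So the inequality holds for all $D$ when $H$ is ample, and then for all $D$ when $H$ is nef, by continuity.

Extend $f$ to $\RR^n$, take $D = D_f$ and $H = D_{h_j}$, and let $j \to \infty$. Apply Lemma~\ref{lem:crofton} to the three fans $\Phi$, $f \cdot \Phi$, and $f \cdot f \cdot \Phi$. By Lemma~\ref{lem:corner}, the limit is \eqref{eq:hodge} with $\kappa = c_{d-1}^2/(c_d c_{d-2})$.
\end{proof}

We now define $\Sigma_\infty$. For a cone $\tau \in \Delta$ and a face $P \in \Sigma$ with $\tau \subset \rec(P)$, write $P/\tau$ for the image of $P$ in $\RR^n/\spn(\tau)$. Any two translates of $\tau$ within a coset of its span meet, so $P/\tau \cap P'/\tau = (P \cap P')/\tau$. These images therefore form a polyhedral complex $\Sigma_\tau$.

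If $\dim \tau = d$, then $\Sigma_\tau$ has one point for each thick facet with recession cone $\tau$. If $\dim \tau = d-1$, then $\Sigma_\tau$ is a graph. Its vertices come from ridges, its bounded edges from thin facets, and its rays from thick facets. In this case we call two thick facets $P$ and $P'$ \emph{linked along $\tau$} if $P/\tau$ and $P'/\tau$ lie in the same connected component of $\Sigma_\tau$.

The complex $\Sigma_\infty$ has one cone $\rec(P)$, of weight $w(P)$, for each thick facet $P$. Two cones are glued along $\tau$ when the facets are linked along $\tau$. Thus a Sobolev function on $\Sigma_\infty$ is a collection of functions $f_P$, of class $H^1$ on the bounded parts of $\rec(P)$, such that $f_P$ and $f_{P'}$ have the same trace on $\tau$ whenever $P$ and $P'$ are linked along $\tau$.

If we add the relations \eqref{eq:balance} over the vertices in one component of $\Sigma_\tau$, the bounded edges cancel. So $\Sigma_\infty$ is balanced along each glued ridge, and \eqref{eq:div} holds on it. Let $\ell$ be a linear function and $f$ a Sobolev function that is Lipschitz on each cone. Taking $u = fG$, and taking $V$ to be the gradient of $\ell$ in $\RR^n$, we get
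\begin{equation} \label{eq:linear}
\int_{\Sigma_\infty} \langle \nabla f, \nabla \ell \rangle G = \int_{\Sigma_\infty} f \ell \, G.
\end{equation}

Call a Sobolev function on $\Sigma_\infty$ \emph{elementary} if each $f_P$ is conewise linear and vanishes on the faces of $\rec(P)$ of codimension at least~2.

\begin{prop} \label{prop:sheets}
If $d \geq 2$, there is a constant $\kappa$ such that \eqref{eq:hodge}, with $\Sigma_\infty$ in place of $\Phi$, holds for all elementary functions.
\end{prop}

\begin{proof}
Let $\tau \in \Delta$ have dimension $d-1$ or $d$. Let $X_\tau$ be the closure of $X$ in the affine toric variety of $\tau$, and let $Z$ be its intersection with the closed orbit. The extended tropicalization of $X_\tau$ is the closure of $\Trop(X)$ \cite[Theorem~6.2.18]{MS15}, so $\Trop(Z)$ is the support of $\Sigma_\tau$. Each irreducible component of $Z$ has connected tropicalization. Hence $Z$ is a disjoint union of closed sets $Z_\Gamma$, indexed by the connected components $\Gamma$ of $\Sigma_\tau$, with $\Trop(Z_\Gamma) = \Gamma$.

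Since $X_\tau$ is affine, it has a regular function $y_{\tau,\Gamma}$ equal to $0$ on $Z_\Gamma$ and to $1$ on the rest of $Z$. We may take $y_{\tau,\Gamma} \neq 0$, by using a monomial that vanishes on the closed orbit if $Z = Z_\Gamma$. Let $X' \subset \GG_m^{n+r}$ be the graph of all the functions $y_{\tau,\Gamma}$, over the open subset of $X$ where none of them vanishes. Then $X'$ is irreducible, and the projection $X' \to X$ is an open immersion. Write $\pi \colon \RR^{n+r} \to \RR^n$ for the corresponding projection. Choose a polyhedral structure $\Sigma'$ on $\Trop(X')$ whose recession cones form a fan, and such that $\pi$ maps each face into a face of $\Sigma$. Let $\Phi'$ be its recession cycle.

Let $f$ be elementary. We first define $f_P$ on $\rec(P)$ for the remaining faces $P$ of $\Sigma$. Suppose that $\tau = \rec(P)$ has dimension $d-1$, and that the component of $\Sigma_\tau$ containing $P/\tau$ has a ray $P'/\tau$. Then let $f_P$ be the restriction of $f_{P'}$. In all other cases let $f_P = 0$. Now let $P$ be any face, let $x \in \rec(P)$, and let $\tau \in \Delta$ be the cone with $x$ in its relative interior. If $\dim \tau \leq d-2$, then $f_P(x) = 0$. Otherwise $f_P(x)$ depends only on $x$ and on the component of $\Sigma_\tau$ that contains $P/\tau$.

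For a face $Q$ of $\Sigma'$ with $\pi(Q) \subset P$, and for $z \in \rec(Q)$, put
\[
f'(z) = f_P(\pi(z)).
\]
We claim that this depends only on $z$. We may assume that $\pi(z)$ is in the relative interior of a cone $\tau$ of dimension at least $d-1$. It is then enough to recover from $z$ the component $\Gamma$ of $\Sigma_\tau$ that contains $P/\tau$.

Choose $q \in Q$, and for each positive integer $t$ choose a point $\xi_t \in X'^{\mathrm{an}} \subset X_\tau^{\mathrm{an}}$ with tropicalization $q + tz$. As $t \to \infty$, the points $\pi(q + tz)$ converge in the extended tropicalization to a point of $P/\tau$. The extended tropicalization map is proper \cite{Pay09}, so the $\xi_t$ have a cluster point $\xi \in Z_\Gamma^{\mathrm{an}}$. For $y = y_{\tau,\Gamma'}$, the value $|y(\xi)|$ is $0$ if $\Gamma' = \Gamma$ and $1$ otherwise. It is also a cluster value of $|y(\xi_t)| = \exp(-q_y - t z_y)$, where the subscript denotes the coordinate corresponding to $y$. So $z_y > 0$ if and only if $\Gamma' = \Gamma$, which proves the claim.

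Thus $f'$ is well defined. It is continuous on each closed cone $\rec(Q)$, so it is a conewise linear function on $\Phi'$. Apply Proposition~\ref{prop:hodge} to $X'$ and $f'$, using the inner product $|x|^2 + \eps^2 |y|^2$ on $\RR^n \times \RR^r$. The constant $\kappa$ does not depend on $\eps$ or $f$. We show that, as $\eps \to 0$, the three integrals over $\Phi'$ converge to the corresponding integrals over $\Sigma_\infty$.

Let $Q$ be a thick facet of $\Sigma'$. On $\rec(Q)$, the function $f'$ is given piecewise by linear functions of $x$ alone, so its gradient is bounded independently of $\eps$. If $\pi$ is not injective on $Q$, then $\covol(N_Q) \to 0$, while the Gaussian integrals over $\rec(Q)$ with respect to Euclidean volume stay bounded. So the contribution of $Q$ tends to zero. If $\pi$ is injective on $Q$, then $\pi(Q)$ lies in a thick facet $P$. The contribution of $Q$ then tends to the corresponding integral for $f_P$ over $\pi(\rec(Q))$, with weight
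\[
m(Q) \, [N_P : \pi(N_Q)] \covol(N_P).
\]

Since $X' \to X$ is birational, the Sturmfels--Tevelev formula \cite[Section~13]{Gub13} says that $m(P)$ is the sum of $m(Q)[N_P : \pi(N_Q)]$ over the facets $Q$ whose images contain a given generic point of $P$. Take this point far out in $P$, in a generic direction $x \in \rec(P)$. The facets that occur are then the thick facets $Q$ with $\pi(Q) \subset P$ and $x \in \pi(\rec(Q))$. So the weights above add up to $w(P)$ at almost every point of $\rec(P)$, as required.
\end{proof}

For $d \geq 2$, let $L$ be the link of $\Sigma_\infty$, made from the intersections of its cones with the unit sphere.

\begin{prop} \label{prop:infinity}
If $d \geq 2$, every Sobolev function $\varphi$ on $L$ with $\int_L \varphi = 0$ satisfies
\begin{equation} \label{eq:gap}
(d-1) \int_L \varphi^2 \leq \int_L |\nabla \varphi|^2.
\end{equation}
For all $d \geq 1$, every Sobolev function $f$ on $\Sigma_\infty$ with $\int f^2 G < \infty$ and $\int fG = 0$ satisfies
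\begin{equation} \label{eq:poincare}
\int_{\Sigma_\infty} f^2 G \leq \int_{\Sigma_\infty} |\nabla f|^2 G.
\end{equation}
\end{prop}

\begin{proof}
If $d = 1$, then all rays of $\Sigma_\infty$ are glued at the origin, because $\Trop(X)$ is connected. On each ray, apply the classical Gaussian Poincar\'e inequality to the odd extension of $f - f(0)$. Summing gives $\int (f - f(0))^2 G \leq \int |\nabla f|^2 G$, which implies \eqref{eq:poincare}.

Let $d \geq 2$. We first show that restrictions of elementary functions are dense among Sobolev functions on $L$, in the $H^1$ norm. By truncation, it is enough to approximate a bounded function $\varphi$. Let $s$ be the distance to the union of the cones of $\Delta$ of dimension at most $d-2$. Let $\eta_\delta$ be $0$ for $s \leq \delta^2$, be $1$ for $s \geq \delta$, and be linear in $\log s$ in between. These cones meet the cells of $L$ in codimension at least~2, so $\int_L |\nabla \eta_\delta|^2 = O(1/|\log \delta|)$ and $\eta_\delta \varphi \to \varphi$. We may therefore assume that $\varphi$ vanishes near these cones.

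By a partition of unity, we may further assume that $\varphi$ is supported either in the interior of one cell, where it can be mollified, or in a union of congruent half-balls glued along their flat sides. In the second case, identify the half-balls and write
\[
(\varphi_1, \ldots, \varphi_k) = (\varphi_1, \ldots, \varphi_1) + (0, \varphi_2 - \varphi_1, \ldots, \varphi_k - \varphi_1).
\]
We can approximate $\varphi_1$ by smooth functions. Each $\varphi_i - \varphi_1$ has trace zero, so we can approximate it by smooth functions vanishing on the flat side. This reduces us to the case where $\varphi$ is smooth on each closed cell. Its homogeneous extension of degree one is then approximated by linear interpolation on fine edgewise subdivisions of a rational triangulation of $\Delta$. Moving the nonzero values at the vertices to nearby rational numbers, compatibly with the gluing, gives elementary functions. This proves density.

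Use polar coordinates $(r, \theta)$, and put $a = \int_0^\infty r^{d-1} e^{-r^2/2} \, dr$. For $f = r\varphi(\theta)$ we have
\[
\int_{\Sigma_\infty} f^2 G = d\,a \int_L \varphi^2, \qquad
\int_{\Sigma_\infty} |\nabla f|^2 G = a \int_L \big( \varphi^2 + |\nabla \varphi|^2 \big),
\]
and $\int fG$ is a multiple of $\int_L \varphi$. By density, the inequality of Proposition~\ref{prop:sheets} holds for all such $f$ with $\varphi$ Sobolev. When $\int_L \varphi = 0$, it is \eqref{eq:gap}.

Finally, let $f$ be as in \eqref{eq:poincare}, with finite right side. Write $f = f_0(r) + g(r,\theta)$, where $g$ has mean zero on each sphere. This decomposition is orthogonal for the quadratic forms on both sides of \eqref{eq:poincare}, so we may treat the two terms separately. For $f_0$, use the classical inequality for the function $f_0(|x|)$ on $\RR^d$. For $g$, we have
\[
\int |\nabla g|^2 G \ \geq \ \int \Big( (\partial_r g)^2 + \frac{d-1}{r^2} g^2 \Big) G \ \geq \ \int g^2 G.
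\]
The first inequality is \eqref{eq:gap} on each sphere. The second holds for each fixed $\theta$, where it is the classical inequality for the function $g(|x|, \theta) \, x_1/|x|$ on $\RR^d$.
\end{proof}

It remains to compare $\Sigma_\infty$ with the rescaled complexes $\eps\Sigma$. The next lemma prevents functions of bounded energy from escaping to infinity or concentrating on thin facets.

\begin{lem} \label{lem:tight}
There is a constant $A$ with the following property. Let $0 < \eps \leq 1$, and let $f$ be a Sobolev function on $\eps\Sigma$ with $\|f\|^2 = \int (f^2 + |\nabla f|^2) G$ finite. Then
\[
\int_{\eps\Sigma} |x|^2 f^2 G \leq A \|f\|^2
\qquad \text{and} \qquad
\int_{\eps P \cap S} f^2 G \leq A \delta \|f\|^2,
\]
for every facet $P$ and every slab $S = \{ |\langle x, e \rangle - c| \leq \delta \}$, where $e$ is a unit vector tangent to $P$.
\end{lem}

\begin{proof}
Write $x^\top$ for the component of $x$ tangent to the facet containing it, and note that $|x - x^\top| = O(\eps)$. With $u = f^2 G$, formula \eqref{eq:div} becomes
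\[
\int \big( f^2 \dv V + 2f \langle \nabla f, V \rangle - f^2 \langle x^\top, V \rangle \big) G = 0.
\]
First take $V = \chi x$, where $0 \leq \chi \leq 1$ is a radially decreasing cutoff function. Then $\dv V \leq d$ and $2f \langle \nabla f, V \rangle \leq 2|\nabla f|^2 + \frac12 \chi |x^\top|^2 f^2$. Hence
\[
\int \chi |x^\top|^2 f^2 G \leq \int \big( 2d f^2 + 4|\nabla f|^2 \big) G.
\]
Letting $\chi$ increase to $1$ gives the first bound.

Next take $V = \psi(\langle x, e \rangle - c) \, e$, where $\psi(t)$ is the point of $[-\delta, \delta]$ nearest to $t$. Then $|V| \leq \delta$, and $\dv V$ is nonnegative on all facets and equal to $1$ on $\eps P \cap S$. The second bound now follows from the first.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:link}]
Put $\eps = 1/R$. By scaling, $C(R)/R^2$ is the Poincar\'e constant of $\eps\Sigma$ for the weight $G$.

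Choose a point $q_P$ in each thick facet $P$, so that $\eps q_P + \rec(P) \subset \eps P$. Every polyhedron is the sum of a polytope and its recession cone. So the part of $\eps\Sigma$ outside these translated cones, including all thin facets, is covered by a fixed number of sets $\eps P \cap S$ as in Lemma~\ref{lem:tight}, with $\delta = O(\eps)$. In particular, for a linear function $\ell$, the Gaussian integrals of $1$, $\ell$, $\ell^2$, and $|\nabla \ell|^2$ over $\eps\Sigma$ converge to those over $\Sigma_\infty$. By \eqref{eq:linear}, we have $\int \ell G = 0$ and $\int \ell^2 G = \int |\nabla \ell|^2 G$ on $\Sigma_\infty$. Hence $\liminf C(R)/R^2 \geq 1$.

Suppose that $\limsup C(R)/R^2 > 1$. Then there are a number $\beta < 1$, a sequence $\eps \to 0$, and Sobolev functions $f_\eps$ on $\eps\Sigma$ such that
\[
\int f_\eps G = 0, \qquad \int f_\eps^2 G = 1, \qquad \int |\nabla f_\eps|^2 G \leq \beta.
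\]
For each thick $P$, consider the functions $f_\eps(\eps q_P + x)$ on $\rec(P)$. We apply Rellich's theorem and the compactness of the trace map, and pass to a subsequence. On bounded sets, these functions then converge to a function $g_P$, weakly in $H^1$ and strongly in $L^2$, and their traces converge in $L^2$. By Lemma~\ref{lem:tight}, no $L^2$ mass is lost at infinity or outside the translated cones. Therefore $g = (g_P)$ satisfies
\[
\int_{\Sigma_\infty} gG = 0, \qquad \int_{\Sigma_\infty} g^2 G = 1, \qquad \int_{\Sigma_\infty} |\nabla g|^2 G \leq \beta.
\]

We check that the traces of $g$ match. Let $P$ and $P'$ be linked along $\tau$. A path in $\Sigma_\tau$ gives a sequence of facets from $P$ to $P'$ in which consecutive facets share a ridge with recession cone $\tau$. So there are points $q_P = q_0, q_1, \ldots, q_k = q_{P'}$ such that each strip $[q_{i-1}, q_i] + \tau$ lies in one of these facets, and such that $q_i + \tau$ lies in the common ridge whenever the facet changes at $q_i$. After inserting more points, we may assume that no $q_i - q_{i-1}$ lies in $\spn(\tau)$. For a bounded subset $T \subset \tau$, the Cauchy--Schwarz inequality along the segments from $\eps q_{i-1} + x$ to $\eps q_i + x$ gives
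\[
\int_T \big| f_\eps(\eps q_i + x) - f_\eps(\eps q_{i-1} + x) \big|^2 \, dx \leq O(\eps) \int |\nabla f_\eps|^2 G.
\]
The traces of $f_\eps$ match along ridges, so in the limit $g_P$ and $g_{P'}$ have the same trace on $\tau$. Thus $g$ is a Sobolev function on $\Sigma_\infty$, which contradicts \eqref{eq:poincare}. This proves that $C(R)/R^2 \to 1$.

If the original valuation is trivial, we may take $\Sigma$ to be a fan. Then $C(R)/R^2$ is independent of $R$, and so equals $1$. Moreover $\Sigma_\infty = \Sigma$, so \eqref{eq:gap} holds on the link of $\Trop(X)$. By \eqref{eq:linear} and the polar formulas above, it is an equality for restrictions of linear functions. This proves Theorem~\ref{thm:link}.
\end{proof}

\begin{rem}
For a fan, the new coordinates in Proposition~\ref{prop:sheets} are not needed, and the proof uses only the Hodge index inequality. The conclusions for the trivial valuation therefore also hold for Lorentzian fans in the sense of Ross \cite{Ros23}. By \cite{AHK18}, these include the Bergman fans of all matroids. In particular, the spectral gap is a necessary condition for a weighted fan to be the tropicalization of an irreducible variety, but it is not a sufficient one.
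\end{rem}

\section{Harmonic functions and convex sets}

Theorem~\ref{thm:liouville} follows by combining Theorem~\ref{thm:main} with the computation behind Huisken's monotonicity formula \cite{Hui90}. Theorem~\ref{thm:convex} uses Courant's argument on nodal domains, with linear functions as first eigenfunctions. Both proofs need the exact value of the constant.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Let $\rho_t = t^{-d/2} e^{-|x|^2/2t}$. On each facet,
\[
\partial_t \rho_t - \tfrac12 \dv \nabla \rho_t = \frac{|x - x^\top|^2}{2t^2} \rho_t \geq 0.
\]
Testing the harmonicity of $f$ against $\chi^2 f$, for cutoff functions $\chi$, gives $\int \chi^2 |\nabla f|^2 \leq 4 \int f^2 |\nabla \chi|^2$. So the energy of $f$ on balls grows at most polynomially, which justifies the integrations by parts below.

Put $v(t) = \min_c \int (f - c)^2 \rho_t$. This is a smooth function of $t$, and its derivative can be computed with $c$ held at the minimizing value. Hence
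\[
v'(t) \geq \frac12 \int (f - c)^2 \dv \nabla \rho_t
= - \int (f - c) \langle \nabla f, \nabla \rho_t \rangle
= \int |\nabla f|^2 \rho_t.
\]
The first equality is \eqref{eq:div}. The second is harmonicity, tested against $(f - c)\rho_t$.

Choose $\beta$ with $\alpha < \beta < 1$. By Theorem~\ref{thm:main} with $R^2 = t$, we have $v'(t) \geq \beta v(t)/t$ for large $t$. So $t^{-\beta} v(t)$ is eventually nondecreasing. On the other hand, $v(t) \leq \int f^2 \rho_t = O(t^\alpha)$. Therefore $v(t) = 0$ for large $t$, and $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Call $\ell$ \emph{good} if it takes both signs on the recession cone of some thick facet. Suppose that $\ell$ vanishes on no $(d-1)$-dimensional cone of $\Delta$, but is not good. Then $\ell$ has a well-defined sign on the interior of each cone of $\Sigma_\infty$, and linked facets have the same sign. The sign is thus a Sobolev function with zero gradient, so it is constant by \eqref{eq:poincare}. This contradicts $\int \ell G = 0$, and proves the last sentence of (1).

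Now let $\ell$ be good, taking both signs on $\rec(P_0)$. Form a graph whose vertices are the thick facets $P$ such that $\ell$ is positive somewhere on $\rec(P)$. Join two of them if they are linked along a cone on which $\ell$ is positive somewhere. We claim that this graph is connected.

For a component $\mathcal A$ of the graph, let $f_{\mathcal A}$ be $\ell^+$ on the cones belonging to $\mathcal A$, and zero on all other cones of $\Sigma_\infty$. This is a Sobolev function, and \eqref{eq:linear} gives $\int |\nabla f_{\mathcal A}|^2 G = \int f_{\mathcal A}^2 G$. Suppose that $\mathcal A$ contains $P_0$ and that there is another component $\mathcal A'$. Choose $a > 0$ so that $g = f_{\mathcal A} - a f_{\mathcal A'}$ satisfies $\int gG = 0$. The two terms are supported on different cones, so $g$ attains equality in \eqref{eq:poincare}. It is therefore a weak solution of the elliptic equation
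\[
\dv \nabla g - \langle x, \nabla g \rangle + g = 0
\]
in the interior of $\rec(P_0)$, and hence is smooth there. But on this cone $g = \ell^+$, which is not smooth. This proves the claim.

Let $U$ be the complement in $\Trop(X) \cap \{\ell > c\}$ of the faces of codimension at least~2. Each vertex $P$ of the graph meets $U$ in a nonempty connected set. Suppose that $P$ and $P'$ are joined by an edge, through a cone $\tau$. The facets and ridges along a path from $P/\tau$ to $P'/\tau$ all have $\tau$ in their recession cones, so their relative interiors meet $U$. By the claim, all vertices of the graph therefore meet the same component of $U$.

It remains to show that every component $U_0$ of $U$ meets a vertex of the graph. The function $\ell$ is nonconstant on some facet meeting $U_0$. Otherwise the facets meeting $U_0$ would be closed under adjacency. They would then be all of the facets, by Theorem~\ref{thm:main}, which is impossible since $\ell$ is good.

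Choose a linear map $p \colon \RR^n \to \RR^d$, with first coordinate $\ell$, that is injective on such a facet. Consider the sum \eqref{eq:degree}, restricted to the facets that meet $U_0$. By the same wall-crossing argument, it is constant for generic $b$ in $(c, \infty) \times \RR^{d-1}$, and the constant is positive. So the images of these facets cover this half-space. The image of a thin facet lies in a slab, and $\ell$ is bounded above on each thick facet that is not a vertex of the graph. Finitely many such images cannot cover the half-space, so $U_0$ meets a vertex of the graph. This proves (1).

For (2), let $E$ be the space of linear functions that vanish on $W$. Let $E_0 \subset E$ consist of those that are constant on $\Trop(X)$. By hypothesis, $E_0$ has codimension at least~2 in $E$. Each $\ell \in E \setminus E_0$ is nonconstant on some facet, and hence is unbounded above on $\Trop(X)$, by the remark after \eqref{eq:degree}.

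Good functions are dense in $E$. Indeed, a general pair $\ell_1, \ell_2 \in E$ is linearly independent on the tangent space of some facet. By the same remark, the images under $(\ell_1, \ell_2)$ of the recession cones of the thick facets cover $\RR^2$. So $\ell_1 + s\ell_2$ is good for all but finitely many $s \in \RR$.

The convex cone $\{ (\ell, c) \in E \times \RR : \ell \leq c \text{ on } B \}$ has nonempty interior, because $B/W$ contains no line. Let $\Omega$ be the complement of $E_0 \times \RR$ in this interior. Then $\Omega$ is connected. By separation and density, the half-spaces $\{\ell > c\}$ with $(\ell, c) \in \Omega$ and $\ell$ good cover $\RR^n \setminus B$.

By (1), each of these good half-spaces meets just one component of the set obtained from $\Trop(X) \setminus B$ by removing the faces of codimension at least~2. For any $(\ell, c) \in \Omega$, the half-space $\{\ell > c\}$ contains a point in the relative interior of a facet, and all nearby half-spaces contain the same point. So all nearby good half-spaces meet the same component. Since $\Omega$ is connected, there is only one component.
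\end{proof}

The compactness argument in the proof of Theorem~\ref{thm:main} gives no rate of convergence. A bound of the form $C(R) \leq R^2 + O(R^{2-\delta})$, with $\delta > 0$, would extend Theorem~\ref{thm:liouville} to all harmonic functions of growth $o(|x|)$, by the same proof.

\begin{question}
Does such a bound always hold? Can the error term be controlled by $n$, the degree of $X$, and the norms of the vertices of $\Trop(X)$?
\end{question}

\end{document}
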